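# Exhaustive search is nearly optimal for variable selection in high-dimensional nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time needed to find the $s$ relevant variables of a smooth regression function of $d$ variables, under uniform design and Gaussian noise. The procedures known to work with few observations inspect about $d^s$ subsets. We show that this is unavoidable, up to a logarithm in the exponent, if the shortest vector problem for lattices takes exponential quantum time to approximate in the worst case.

There are two regimes. For fixed $s$ and signal energy $d^{-1/s}$, any procedure that does noticeably better than guessing needs time $d^{\Omega(s/\log s)}$. For $s\asymp\log d$ and constant signal energy, it needs time $d^{\Omega(s/\log\log d)}$. The bounds apply to selection, screening, estimation and testing, and also to learning sparse parities with inverse-polynomial bias. On the other hand, after a small random perturbation of the design, a marginal screening rule is consistent for $s$ up to a multiple of $\log n$, where $n$ is the sample size.

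## 1. Introduction

A regression function of many variables often depends on only a few of them. Identifying these variables without a parametric model requires both observations and computing time. The first requirement is well understood. This paper is about the second.

Comminges and Dalalyan [8] proved that, for a fixed number $s$ of relevant variables, the ambient dimension $d$ may be exponential in the sample size $n$. They also proved that $s$ may be of order $\log n$, and no larger, when $d$ is polynomial in $n$. Yang and Tokdar [26] obtained the corresponding minimax rates of estimation. The procedures behind these results range over all subsets of $s$ variables, and [8] explicitly leaves computation aside. The fast methods of [4, 17] require $d=O(\log n)$. It is therefore natural to ask whether the statistical limits can be approached in a time such as $F(s)(nd)^{O(1)}$.

Negative results are known for adversarial designs [11] and for restricted classes of algorithms [15]. One can also assume that sparse parities with noise are hard to learn, but that is the Boolean version of the same question. A more basic source of hardness is the learning with errors problem (LWE), which Regev [23] related to worst-case lattice problems. Song, Zadik and Bruna [24] used a continuous variant of it for periodic regression functions. Gupte, Vafa and Vaikuntanathan [13] proved hardness of LWE with sparse secrets. Recently Vardi [25] ruled out, under quantitative LWE assumptions, polynomial-time learning of Boolean juntas with $\omega(\log\log d\,\log\log\log d)$ relevant variables.

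These reductions need $s$ to grow with $d$, for a simple reason. An LWE secret of dimension $\ell$ modulo $q$ has $\ell\log q$ bits. It must be encoded in the set of relevant variables, which has about $s\log d$ bits. Lattice problems supply hardness $2^{O(\ell)}$, that is, $d^{O(s/\log q)}$. The usual worst-case theorems need $q>\sqrt\ell$, so the exponent is at most of order $s/\log\log d$, which says nothing for fixed $s$.

We remove this restriction by using a constant modulus, with noise so large that each sample carries exponentially little information. The conclusions are as follows; the first three are conditional on the lattice hypothesis [H] of Section 2.

- For fixed $s$, the smallest exponent of the running time with which one can select variables of relevance $n^{-1/s}$ among $d=n$ candidates lies between $cs/\log s$ and $s+2$. The lower bound also applies to every estimator that attains the minimax rate.
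- For $s\asymp\log d$ and constant relevance, selection takes time $d^{\Omega(s/\log\log d)}$.
- Learning $s$-sparse parities with inverse-polynomial bias under the uniform distribution takes time $d^{\Omega(s/\log s)}$ for fixed $s$.
- For each regression function and most slightly perturbed designs, marginal screening succeeds with $n\geq C^s\log d$ observations, when the relevance and smoothness parameters are fixed.

The first and third statements are the main results. We know of no earlier reduction from worst-case lattice problems that gives an unbounded exponent for these tasks at fixed $s$. The closest analogue is the theorem of Brakerski, Stephens-Davidowitz and Vaikuntanathan [6] on average-case $k$-SUM, which also loses a logarithm. The second statement lies in the range already reached by [13, 25]. The fourth adapts an idea of Kalai, Samorodnitsky and Teng [16]; see also [9].

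Section 2 gives the assumptions and Section 3 the lower bounds. Section 4 describes the reduction. Section 5 treats perturbed designs, and Section 6 discusses what remains open. Proofs are in the appendices.

## 2. The problem formulation and the assumptions

We observe independent pairs
$$Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
where $\varepsilon_i\sim\mathcal N(0,1)$ is independent of $X_i$. Except in Section 5, $X_i$ is uniform on $[0,1]^d$. The class of functions is that of [8].

**[C1$(\kappa,L)$]** The function $f$ is periodic and depends only on the variables in a set $J$ with $|J|\le s$. For every $j\in J$,
$$\|\partial_jf\|_2^2\le4\pi^2L,\qquad \Big\|f-\int_0^1f\,dx_j\Big\|_2^2\geq\kappa .$$

The lower bounds use only the functions
$$f_J(x)=\sqrt{2\kappa}\,\cos\Big(2\pi\sum_{j\in J}x_j\Big),\qquad |J|=s,\quad 0<\kappa\le1.$$
They are analytic, have $\|f_J\|_2^2=\kappa$, and satisfy [C1] whenever $L\geq\kappa$. Let $\mathbf P_1$ be the law of the sample when $J$ is uniformly random and $f=f_J$. Let $\mathbf P_0$ be the law under which $X_i$ and $Y_i$ have the same marginals as before but are independent.

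A randomized procedure has *cost* $T$, where $T\geq d$, if it uses at most $T$ observations and always stops within $T$ steps. We call it *informative* if it does one of the following.

**(D)** It outputs $\psi\in\{0,1\}$ with $\mathbf P_1(\psi=1)-\mathbf P_0(\psi=1)\geq1/T$.

**(S)** It outputs a set $\widehat J$ with $\mathbf E_1\big[|\widehat J\cap J|/s-|\widehat J|/d\big]\geq1/T$.

**(E)** Given a new uniform point $X_0$, it outputs $\widehat f(X_0)$ with $\mathbf E_1(\widehat f(X_0)-f_J(X_0))^2\le\kappa-1/T$.

These requirements are weak. Condition (S) asks for slightly more than a random guess achieves. For large $d$ it holds for consistent selectors and for sure screening rules that discard half of the variables. Condition (E) asks for a slight improvement on the zero estimator.

Some complexity hypothesis is needed, since the likelihood can be maximized over $J$ in polynomial time if $\mathsf P=\mathsf{NP}$. Let $\Lambda=B\mathbb Z^\ell$ be a full-rank lattice, and let $\lambda_1$ be the length of its shortest nonzero vector. The problem $\gamma$-GapSVP asks to distinguish $\lambda_1\le1$ from $\lambda_1>\gamma$. The letter $b\geq\ell$ always denotes the bit size of a lattice instance.

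**[H]** There is $c_H>0$ such that no quantum algorithm solves $\ell^3$-GapSVP, on all instances of all large dimensions $\ell$, in time $2^{c_H\ell}b^{O(1)}$.

Exponential hardness for polynomial approximation factors is the standard conjecture behind lattice cryptography; see [1]. It involves neither sparsity nor random inputs.

We work with bounded distance decoding. The problem $\gamma$-BDD asks for the point of $\Lambda$ closest to a target $x$, given that $\operatorname{dist}(x,\Lambda)\le\lambda_1/\gamma$. For $\gamma>2$, the problem $\gamma\sqrt\ell$-GapSVP reduces in randomized polynomial time to $\gamma$-BDD in the same dimension [20].

Our reductions are written with real numbers. A procedure of cost $T$ reads at most $T$ digits of each observation, so precision polynomial in $T+b$ suffices. We omit the exponentially small rounding errors. Distances between laws are in total variation.

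## 3. Lower bounds on the running time

We begin with fixed intrinsic dimension.

**Theorem 1.** *Assume* [H]*. There is $c>0$, depending only on $c_H$, with the following property. For every integer $s\geq2$ and rational $\delta\in(0,1]$, no procedure of cost*
$$T=d^{\,cs/\log(2s/\delta)}$$
*is informative for all large $d$ when $\kappa=d^{-\delta}$.*

To compare this with the statistical limits, take $d=n$, $L=1$, $s\geq3$ and $\delta=1/s$. The selector in Theorem 3 of [8] is consistent on bounded functions satisfying [C1] as soon as $n\kappa^{1+s/2}/\log n\to\infty$. This holds here, and that selector takes $O(n^{s+2})$ arithmetic operations. Theorem 1 says that no selector can bring the exponent below a constant multiple of $s/\log s$. In particular, a running time $F(s)(nd)^{O(1)}$ is impossible.

The conclusion for estimation is the same. For large $n$, the function $f_J$ belongs to any given Hölder ball of order $\beta\geq1$. The minimax squared risk over $s$-sparse functions in that ball is of order $n^{-2\beta/(2\beta+s)}$ [26], which is $o(\kappa)$. Every estimator attaining this rate, even up to logarithms, therefore satisfies (E).

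When $s$ grows, the signal need not be small.

**Theorem 2.** *Assume* [H]*. There is $c>0$, depending only on $c_H$, such that for all rational $a>0$ and $\kappa\in(0,1]$, no procedure of cost*
$$T=d^{\,cs/\log\log d}$$
*is informative for all large $d$ when $s=\lceil a\log d\rceil$.*

For $d=n$ and small $a$, consistent selection is statistically possible in this regime [8].

The argument also covers the Boolean problem to which many learning tasks reduce [10]. A noisy parity with bias $\rho$ is a pair $(U,V)$, with $U$ uniform on $\{\pm1\}^d$, $V\in\{\pm1\}$ and $\mathbf E[V\mid U]=\rho\prod_{j\in J}U_j$. Under the null hypothesis, $V$ is an independent fair sign.

**Corollary 1.** *Assume* [H]*. For tasks* (D) *and* (S)*, the bound of Theorem 1 holds for $s$-sparse noisy parities with bias $d^{-\delta}$. The bound of Theorem 2 holds with bias $d^{-a}$. In particular, noisy parities with a uniformly random secret and bias $d^{-a}$ cannot be distinguished from the null with cost $\exp(ca\log^2d/\log\log d)$.*

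Earlier worst-case reductions for parity with such a bias start from coding problems [5, 27].

**Remark 1.** The uniform design is not special. Quantile transforms extend the bounds to product designs with continuous, efficiently computable marginals, after composing $f_J$ with the distribution functions. Rejection sampling extends the bound for (S), with a smaller $c$, to every efficiently computable density on $[0,1]^d$ bounded by a fixed power of $d$.

## 4. From lattices to regression

Fix an integer $\ell$ and a prime $q$, and put
$$\alpha=2\sqrt\ell/q .$$
Write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathcal G_\sigma=\mathcal N(0,\sigma^2/2\pi)$. Thus $\mathbf Ee^{2\pi im\xi}=e^{-\pi\sigma^2m^2}$ for $\xi\sim\mathcal G_\sigma$. The *advantage* of a test is its acceptance probability under the alternative minus that under the null.

### 4.1. Learning with errors with a constant modulus

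An LWE sample with secret $z\in\mathbb F_q^\ell$ is a pair
$$(a,\ \langle a,z\rangle/q+\xi)\in\mathbb F_q^\ell\times\mathbb T,$$
with $a$ uniform and $\xi\sim\mathcal G_\alpha$ independent of $a$. An *LWE test* receives independent samples. Under the alternative they share one uniformly random secret. Under the null they are uniform on $\mathbb F_q^\ell\times\mathbb T$.

**Proposition 2.** *There is an absolute constant $C_1$ such that the following holds for $\ell\geq C_1$ and $q\le T\le2^{\ell/C_1}$. An LWE test with at most $T$ samples, at most $T$ steps and advantage at least $1/T$ yields a quantum algorithm for $3q$-BDD in dimension $\ell$ with running time $(T+b)^{C_1}$.*

Regev's theorem assumes $\alpha<1$, which forces $q>2\sqrt\ell$. Here $q$ may be constant. The noise then wraps around the circle many times and leaves a bias of only $e^{-4\pi\ell/q^2}$. Such a bias is useless in polynomial time, but it is usable in time $2^{\ell/C_1}$ when $q$ is a large constant. The proof follows Regev's iteration, with errors controlled at the exponential scale. Other lattice reductions that exploit exponential time appear in [1].

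### 4.2. Hiding the secret in a sparse set

Consider $n$ independent pairs $(X,W)\in\mathbb T^p\times\mathbb T$. Under $\mathbf Q_0$ they are uniform. Under $\mathbf Q_1$ a set $J$ of size $k$ is drawn uniformly once, $X$ is uniform, and
$$W=\sum_{j\in J}X_j+\xi,\qquad \xi\sim\mathcal G_{\alpha\sqrt{k+1}} .$$

**Proposition 3.** *Let $\ell\geq4$, $1\le k\le\ell/2$ and $\binom pk\geq(2q)^\ell$. Suppose a test of $\mathbf Q_0$ against $\mathbf Q_1$ has advantage*
$$A\geq2\big(2^{1-\ell/2}+nq2^{-\ell}\big).$$
*Then there is an LWE test on $n$ samples with advantage at least $A/(4p+2)$. It calls the given test once and takes $(np\ell\log q)^{O(1)}$ further steps.*

The use of pseudorandom columns together with the leftover hash lemma comes from [12], and its sparse form from [13]. We give a short direct proof that is valid for all $\alpha$.

### 4.3. Producing Gaussian regression noise

It remains to turn an error in the phase into an additive Gaussian error. Simply taking a cosine would require a very small phase error, and hence a large modulus. Instead we cancel the phase error by adding an imaginary one. This is an instance of the signed-kernel method of [19].

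**Lemma 4.** *Let $\theta,\tau>0$ and $\ell\geq1$ satisfy*
$$2\theta\sqrt\ell\,\sinh(2\pi\tau\sqrt\ell)\le1 .$$
*There is an efficiently computable randomized map from $\mathbb T$ to $\mathbb R$ with the following property. For every $t$, its output on input $t+\xi$, with $\xi\sim\mathcal G_\tau$, has a law within $5e^{-2\ell}$ of $\mathcal N(\theta\cos2\pi t,1)$.*

Combining the three steps gives an unconditional reduction, from which all results of Section 3 follow.

**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $\ell\geq C$, $2\le s\le\ell/2$ and $0<\kappa\le1$, and let $q$ be a prime such that*
$$\binom{d-1}{s-1}\geq(2q)^\ell, \tag{1}$$
$$\sqrt{8\kappa\ell}\,\sinh\big(4\pi\ell\sqrt s/q\big)\le1. \tag{2}$$
*An informative procedure of cost $T\le2^{\ell/C}$ yields a quantum algorithm for $3q$-BDD in dimension $\ell$ with running time $(T+b)^C$.*

## 5. Randomly perturbed designs

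The functions $f_J$ are matched to the design, in that all their low-dimensional marginals vanish. We now show that a perturbation of the design chosen independently of $f$ destroys this property.

Let $\varphi_0=1$, and let $\varphi_r(x)=\sqrt2\cos2\pi rx$ and $\varphi_{-r}(x)=\sqrt2\sin2\pi rx$ for $r\geq1$. Fix $\zeta\in(0,1]$. Suppose the coordinates of $X$ are independent, with known densities
$$g_j=1+\frac{\zeta}{10}\sum_{r\neq0}\frac{\omega_{jr}}{r^2}\,\varphi_r ,$$
where the $\omega_{jr}$ are independent and uniform on $[-1,1]$. Then $|g_j-1|\le\zeta/2$.

Put $\vartheta=L/\kappa\geq1$ and $R=\lceil\sqrt{2\vartheta}\rceil$. For $\eta\in(0,1)$ and a bound $L_\infty$ on $|f|$, define
$$\widehat\mu_{jr}=\frac1n\sum_{i=1}^n\frac{Y_i\,\varphi_r(X_{ij})}{g_j(X_{ij})},\qquad \lambda^2=\frac{16(1+L_\infty^2)\log(4Rd/\eta)}n,$$
$$\widehat J=\Big\{j:\max_{0<|r|\le R}|\widehat\mu_{jr}|>\lambda\Big\}.$$
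Computing $\widehat J$ takes $O(ndR)$ operations and evaluations of the $g_j$.

**Theorem 4.** *There is an absolute constant $C$ such that the following holds. Let $f$ satisfy* [C1$(\kappa,L)$] *and $|f|\le L_\infty$. If*
$$n\kappa\geq\eta^{-4}(1+L_\infty^2)\,(C\vartheta/\zeta)^{2s}\log(2d/\eta),$$
*then, with probability at least $1-\eta$ over $\omega$, we have $\mathbf P(\widehat J\neq J)\le\eta$.*

For fixed $\kappa,L,L_\infty,\zeta,\eta$, the condition reads $C's+\log\log d\le\log n$, which has the form of the statistical condition in [8]. For fixed $s$ and $d=n$, it allows $\kappa=n^{-\delta}$ for any $\delta<1/(2s+1)$. The theorem thus applies in both regimes of Section 3. It does not contradict Remark 1, where $f$ is chosen after the design.

## 6. Concluding remarks

Under [H], a selection guarantee that is uniform over a smoothness class requires nearly exhaustive search. A fast procedure must use some further property of the pair formed by the function and the design. Theorem 4 shows that a generic design is one such property.

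Three questions are left open. The first is whether the factor $\log s$ in Theorem 1 can be removed. It arises because $s$ noise terms add up in Proposition 3. The second is the case in which both $s$ and $\kappa$ are fixed. There, (2) forces $q\to\infty$, and Theorem 3 gives no bound. The third is whether a classical lattice hypothesis suffices. Quantum computation enters only in Step 4 of Appendix A.

## Appendix A: Proof of Proposition 2

Let $\Lambda=B\mathbb Z^\ell$ be the input lattice and $\Lambda^*$ its dual. Let $D_r$ be the law on $\Lambda^*$ with masses proportional to $e^{-\pi\|v\|^2/r^2}$. We use the following known results.

**Lemma 5.** *There is an absolute constant $c_1>0$ such that the following hold for all large $\ell$.*

(a) ([21], Lemma 3.2) *If $t\geq\sqrt\ell/\lambda_1$, then $\sum_{u\in\Lambda\setminus\{0\}}e^{-\pi t^2\|u\|^2}\le2^{-\ell}$.*

(b) ([23], Lemma 3.2, with the transference bound of [3]) *If $r>2^{2\ell}\ell/\lambda_1$, one can sample within distance $2^{-c_1\ell}$ of $D_r$ in polynomial time.*

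(c) ([23], Lemma 3.14, with the error bound given by its proof) *Let $\Delta<\lambda_1/2$. Suppose an oracle returns the closest point of $\Lambda$ to every input within distance $\Delta$ of $\Lambda$. Then a polynomial-time quantum algorithm using this oracle samples within distance $2^{-c_1\ell}$ of $D_{\sqrt\ell/(\sqrt2\Delta)}$.*

(d) ([2, 18, 22]) *In polynomial time, one can compute $\widetilde\lambda\in[\lambda_1,2^\ell\lambda_1]$ and approximate the closest vector problem within a factor $2^{\ell/2}$. The closest vector can be found exactly in time $2^{O(\ell)}b^{O(1)}$.*

We may assume $b\le2^{c_2\ell}$ for a small absolute constant $c_2$, since otherwise the exact algorithm in (d) takes time $b^{O(1)}$. Below, every exponent written $O(1)$ is independent of $c_2$ and $C_1$. Consequently, for $c_2$ small and $C_1$ large, quantities of the form $(T+b)^{O(1)}2^{-c_1\ell}$ and $(T+b)^{O(1)}2^{-\ell}$ are as small as needed.

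*Step 1: recovering a secret.* Suppose we have LWE samples with an arbitrary secret $z$. Fix a coordinate $i$ and a guess $g\in\mathbb F_q$. Replace each sample $(a,w)$ by
$$(a',w')=(a+u\mathbf e_i,\ w+ug/q),$$
where $\mathbf e_i$ is the $i$th unit vector and $u\in\mathbb F_q$ is uniform and drawn anew for each sample. Then $a'$ is uniform and independent of $u$, and
$$w'=\langle a',z\rangle/q+u(g-z_i)/q+\xi .$$
If $g=z_i$, this is an LWE sample with secret $z$. Otherwise $u(g-z_i)$ is uniform on $\mathbb F_q$. The nonzero Fourier coefficients of $u(g-z_i)/q+\xi$ are then $e^{-4\pi\ell m^2}$, at the frequencies $qm$. Hence the sample is within $2e^{-4\pi\ell}$ of uniform.

Group the samples into batches for the test. In each batch, draw a uniform $z'$ and add $\langle a',z'\rangle/q$ to every $w'$. This makes the secret uniform and preserves the null law. The acceptance probability for $g=z_i$ therefore exceeds that for every other $g$ by at least $1/(2T)$.

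For each $i$, choose the guess with the largest acceptance frequency over $O(T^2\log(q\ell))$ batches. By Hoeffding's inequality, this recovers $z$ with probability at least $1-1/(10\ell)$. The total number of samples is $N=(T\ell)^{O(1)}$.

*Step 2: generating LWE samples.* Let
$$r\geq r_*:=\frac{q\sqrt{3\ell}}{\lambda_1},\qquad \Delta=\frac{\sqrt{2\ell}}r,\qquad \sigma_0=\frac{r\Delta}q=\frac{\alpha}{\sqrt2}.$$
Note that $\Delta<\lambda_1/2$. Let $x=Bz+e$, with $z\in\mathbb Z^\ell$ and $\|e\|\le\Delta$. Draw $v\sim D_r$ and $\xi\sim\mathcal G_\sigma$, where $\sigma\geq\sigma_0$, and form
$$a=B^\top v\bmod q,\qquad w=\langle x,v\rangle/q+\xi\bmod1 .$$
We claim that $(a,w)$ is within $q2^{-\ell}$ of an LWE sample with secret $z\bmod q$ and noise $\mathcal G_{\sigma'}$, where $\sigma'^2=\sigma^2+r^2\|e\|^2/q^2$.

We have $w=\langle a,z\rangle/q+\chi$, with $\chi=\langle e,v\rangle/q+\xi\bmod1$. By Poisson summation, the Fourier coefficient of $(a,\chi)$ at $(m,h)\in\mathbb F_q^\ell\times\mathbb Z$ is
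$$\frac1Z\sum_{u\in Bm+q\Lambda}\exp\Big(-\pi h^2\sigma^2-\frac{\pi r^2}{q^2}\|u+he\|^2\Big),\qquad Z=\sum_{u\in\Lambda}e^{-\pi r^2\|u\|^2}\geq1 .$$
The terms with $u=0$ give $Z^{-1}$ times the Fourier coefficients of the claimed law.

To bound the other terms, use $\sigma\geq\sigma_0\geq r\|e\|/q$ and $\frac12\|he\|^2+\|u+he\|^2\geq\frac13\|u\|^2$. These give
$$h^2\sigma^2+\frac{r^2}{q^2}\|u+he\|^2\geq\frac{h^2\sigma_0^2}2+\frac{r^2\|u\|^2}{3q^2}.$$
By Lemma 5(a), the sum of the terms with $u\neq0$, over all $(m,h)$, is at most $(1+\sqrt2/\sigma_0)2^{-\ell}\le q2^{-\ell}$.

Thus the density of $(a,\chi)$ relative to the uniform law is $(p_*+E)/Z$, where $p_*$ is the claimed density and $|E|\le q2^{-\ell}$. Integration gives $Z-1\le q2^{-\ell}$, and the claim follows.

*Step 3: a decoder.* Suppose first that we know $y\in[0,\Delta^2]$ with $|y-\|e\|^2|\le\Delta^2/(10\ell N)$. Apply Step 2 with $\sigma^2=\alpha^2-r^2y/q^2\geq\sigma_0^2$. Then $|\sigma'^2/\alpha^2-1|\le1/(20\ell N)$.

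Centered Gaussian laws with standard deviations $\sigma_1\le\sigma_2$ are at distance at most $1-\sigma_1/\sigma_2$. So Step 1 finds $\bar z=z\bmod q$, except with probability at most
$$\frac1{10\ell}+\frac1{20\ell}+Nq2^{-\ell}\le\frac1{2\ell}.$$
Replace $x$ by $(x-B\bar z)/q$ and $y$ by $y/q^2$. The new target differs from a lattice point by $e/q$, so the argument can be repeated with fresh samples.

After $\ell$ rounds, the distance to $\Lambda$ is less than $2^{-\ell}\lambda_1/2$. The approximation algorithm in Lemma 5(d) then finds the closest point exactly. Undoing the rounds recovers $Bz$. The whole run succeeds with probability at least $1/2$.

Since $y$ is unknown, try all multiples of $\Delta^2/(10\ell N)$ in $[0,\Delta^2]$. Repeat everything $M$ times independently, and return the lattice point found that is closest to $x$. For each fixed $x$ within $\Delta$ of $\Lambda$, this fails with probability at most $2^{-M}$.

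The input target and the queries made by the algorithm of Lemma 5(c) have descriptions of $b^{O(1)}$ bits. Take $M=b^{O(1)}$ large enough for a union bound over all such points. With probability at least $1-2^{-\ell}$, the samples from $D_r$ and the random coins then define a deterministic circuit that is correct on all of these points lying within $\Delta$ of $\Lambda$. The circuit has size $(T+b)^{O(1)}$ and uses $N'=(T+b)^{O(1)}$ samples from $D_r$.

*Step 4: iteration.* Run this circuit reversibly as the oracle in Lemma 5(c). Since $\sqrt\ell/(\sqrt2\Delta)=r/2$, performing $N'$ independent runs turns $N'$ samples from $D_r$ into $N'$ samples from $D_{r/2}$. This adds an error of at most $2^{-\ell}+N'2^{-c_1\ell}$, provided $r\geq r_*$.

Start from $r_0=2^{4\ell}q/\widetilde\lambda$, where Lemma 5(b) applies and $r_*\le r_0<2^{4\ell}r_*$. Perform $4\ell$ halvings. At every stage, apply the decoder to the input target, and at the end return the closest lattice point found. All stages are run with the same time limit, so those with $r<r_*$ do no harm.

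Some stage has $r_*\le r<2r_*$. At that stage $\Delta>\lambda_1/(\sqrt6\,q)\geq\lambda_1/(3q)$, so the decoder solves the instance. The accumulated error is at most $(4\ell+2)(2^{-\ell}+N'2^{-c_1\ell})\le1/3$. ∎

## Appendix B: Proof of Proposition 3

Draw $a_1,\dots,a_n$ uniformly from $\mathbb F_q^\ell$. The *column with secret $c$* is $(\langle a_i,c\rangle/q+\xi_i)_{i\le n}$, with fresh noise $\xi_i\sim\mathcal G_\alpha$. Consider four laws for the $n\times(p+1)$ data matrix, whose last column holds the responses.

- $H_0$: all entries are independent and uniform. This is $\mathbf Q_0$.
- $H_1$: the columns have independent uniform secrets $c_1,\dots,c_p,c_0$, where $c_0$ belongs to the response.
- $H_2$: as $H_1$, except that $c_0=\sum_{j\in J}c_j$ for a uniform set $J$ of size $k$.
- $H_3$: as $H_2$, except that the covariate columns outside $J$ are independent and uniform.

For $J\neq J'$, the sums $\sum_Jc_j$ and $\sum_{J'}c_j$ coincide with probability $q^{-\ell}$. The leftover hash lemma [14] therefore bounds the distance between $H_1$ and $H_2$ by $\frac12\big(q^\ell/\binom pk\big)^{1/2}\le2^{-\ell/2}$.

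We next compare $H_3$ with $\mathbf Q_1$. The vectors $(c_j)_{j\in J}$ are linearly independent except with probability $q^{k-\ell}\le2^{-\ell/2}$. Condition on $J$ and on linearly independent values of these vectors. The rows are then independent, and in each row
$$X_j=U_j+\xi_j\quad(j\in J),\qquad W=\sum_{j\in J}U_j+\xi_0,$$
with the $U_j$ independent and uniform on $q^{-1}\mathbb Z/\mathbb Z$.

The Fourier coefficient of $(W,X_J)$ at $m=(m_0,(m_j)_{j\in J})$ is $e^{-\pi\alpha^2\|m\|^2}$ if $q$ divides every $m_j+m_0$, and zero otherwise. The coefficients with $m_j=-m_0$ for all $j$ are exactly those under $\mathbf Q_1$. Each remaining nonzero coefficient has $\|m\|^2\geq q^2/2$, so it is at most $e^{-\pi\ell}e^{-\pi\alpha^2\|m\|^2/2}$.

By Poisson summation, a Gaussian sum over a coset of $q\mathbb Z$ is largest for the zero coset. Splitting according to $m_0\bmod q$, the remaining coefficients therefore sum to at most
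$$e^{-\pi\ell}\,q\Big(\sum_{u\in\mathbb Z}e^{-2\pi\ell u^2}\Big)^{k+1}\le2qe^{-\pi\ell}.$$
Hence $H_3$ is within $2^{-\ell/2}+nq2^{-\ell}$ of $\mathbf Q_1$.

Let $\pi_i$ be the acceptance probability of the given test under $H_i$. We have shown that
$$(\pi_1-\pi_0)+(\pi_3-\pi_2)\geq A/2 .$$
One passes from $H_0$ to $H_1$ in $p+1$ steps, and from $H_2$ to $H_3$ in $p-k$ steps. Each step exchanges one uniform column with a column whose secret is uniform and independent of all the other secrets.

Given LWE data $(a_i,w_i)_{i\le n}$, choose one of these steps uniformly. Put $(w_i)$ in the column concerned and simulate the other columns, drawing $J$ if it is needed. Output the answer of the given test for a step of the first kind, and its negation for a step of the second kind. The advantages telescope, and their average is at least $A/(4p+2)$. ∎

## Appendix C: Proof of Lemma 4

Let $\phi$ be the standard normal density, extended to $\mathbb C$. On input $w$, draw $\xi'\sim\mathcal G_\tau$. If $|\xi'|>\tau\sqrt\ell$, output a standard normal variable. Otherwise write
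$$\mu_1+i\mu_2=\theta\cos2\pi(w+i\xi').$$
The assumption gives $|\mu_2|\le1/(2\sqrt\ell)$. Draw $G$ with density proportional to
$$\phi(g)\cos(g\mu_2)\,\mathbf 1\{|g|\le2\sqrt\ell\},$$
and output $\mu_1+G$. The cosine exceeds $1/2$ on this range, so rejection sampling is efficient.

The function
$$h(y)=\operatorname{Re}\phi(y-\mu_1-i\mu_2)=e^{\mu_2^2/2}\phi(y-\mu_1)\cos\big((y-\mu_1)\mu_2\big)$$
has integral one. The integral of $|h|$ over $|y-\mu_1|>2\sqrt\ell$ is at most $4e^{-2\ell}$. The conditional density of the output is therefore within $8e^{-2\ell}$ of $h$ in $L^1$.

Now let $w=t+\xi$. The law of $\xi+i\xi'$ is rotation invariant. The event $D=\{|\xi+i\xi'|\le\tau\sqrt\ell\}$ has probability $1-e^{-\pi\ell}$, and on it the second branch of the map is used. For each $y$, the function $u\mapsto\phi(y-\theta\cos2\pi(t+u))$ is entire. Its mean value property gives
$$\mathbf E\big[h(y)\mathbf 1_D\big]=\mathbf P(D)\,\phi(y-\theta\cos2\pi t).$$
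The total variation error is thus at most $4e^{-2\ell}+e^{-\pi\ell}\le5e^{-2\ell}$. ∎

## Appendix D: Proof of Theorem 3

Condition (1) implies $q\le d\le T$. Take $T+1$ observations from the problem of Section 4.2 with $p=d-1$ and $k=s-1$. Insert a new uniform covariate at a uniform position $j_0\in\{1,\dots,d\}$, the same for all observations, and add this covariate to $W$.

Under $\mathbf Q_1$, the new data satisfy $W=\sum_{j\in J}X_j+\xi$ with $\xi\sim\mathcal G_{\alpha\sqrt s}$. The set $J$ is uniform of size $s$. Given $J$ and the data, $j_0$ is uniform on $J$. Under $\mathbf Q_0$, the new data are uniform and independent of $j_0$.

Apply Lemma 4 to each $W$, with $\theta=\sqrt{2\kappa}$ and $\tau=\alpha\sqrt s$. Its assumption is exactly (2). Under $\mathbf Q_0$, we may view $W$ as $t+\xi$ with $t$ uniform and independent of $X$. Up to an error $5(T+1)e^{-2\ell}$, we therefore obtain $\mathbf P_1$ or $\mathbf P_0$, with the properties of $j_0$ just stated.

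Set one observation $(X_0,Y_0)$ aside and run the informative procedure on the others. Define $Z\in[-1,1]$ as follows.

In case (D), let $Z=\psi$.

In case (S), let $Z=\mathbf 1\{j_0\in\widehat J\}-|\widehat J|/d$. Then $\mathbf E_0Z=0$ and $\mathbf E_1Z\geq1/T$.

In case (E), truncate $\widehat f$ to $[-\sqrt2,\sqrt2]$, which cannot increase its risk. Expanding the square in (E) gives $\mathbf E_1\widehat f(X_0)f_J(X_0)\geq1/(2T)$. Let $\bar Y_0$ be $Y_0$ truncated to $[-\ell,\ell]$, and let $Z=\widehat f(X_0)\bar Y_0/(2\ell)$. Under $\mathbf P_0$, the variable $Y_0$ is symmetric and independent of the rest, so $\mathbf E_0Z=0$. Under $\mathbf P_1$, truncation changes the conditional mean of $Y_0$ by at most $e^{-\ell}$, so $\mathbf E_1Z\geq1/(5T\ell)$.

Accept with probability $(1+Z)/2$. In all three cases, this tests $\mathbf Q_0$ against $\mathbf Q_1$ with advantage at least $1/(20T\ell)$, provided $C$ is large. Proposition 3 gives an LWE test whose sample size, running time and inverse advantage are all $(T\ell)^{O(1)}$. Proposition 2 completes the proof. ∎

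## Appendix E: Proofs of Theorems 1 and 2 and Corollary 1

For each large $\ell$ we choose a prime $q$, and we let $d$ be the smallest integer satisfying (1). We then check that (2) holds, that $3q\sqrt\ell\le\ell^3$, and that $\log T\le24c\ell$. For $c$ small, Theorem 3 and the reduction of GapSVP to BDD then contradict [H].

*Theorem 1.* Take $q$ between $51s^{3/2}/\delta$ and $102s^{3/2}/\delta$. It does not depend on $\ell$. For large $\ell$,
$$\frac\ell s\le\log d\le\frac{2\ell\log(2q)}{s-1}.$$
The first inequality gives $4\pi\ell\sqrt s/q\le(\delta/4)\log d$. The left side of (2) is thus at most $\sqrt{8\ell}\,d^{-\delta/4}$, which tends to zero. The second inequality, together with $2q\le(2s/\delta)^6$, gives $\log T\le24c\ell$.

*Theorem 2.* Take $q$ between $100\ell^2$ and $200\ell^2$. Minimality of $d$ gives
$$s\log d\sim a\log^2d\sim2\ell\log\ell .$$
Hence $s\le\ell/2$ for large $\ell$, and $\log\log d\sim\frac12\log\ell$. It follows that $\log T\sim4c\ell$. Finally, $4\pi\ell\sqrt s/q\le0.09/\sqrt\ell$, which gives (2).

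*Corollary 1.* In Appendix D, replace Lemma 4 by the following map. Put $U_j=\operatorname{sign}\cos2\pi X_j$, and draw a sign $V$ with conditional mean $\nu\cos2\pi W$, where $\nu\in[0,1]$. Since $\mathbf E[e^{2\pi iX_j}\mid U_j]=(2/\pi)U_j$, under the alternative
$$\mathbf E[V\mid U]=\nu\,(2/\pi)^se^{-4\pi s\ell/q^2}\prod_{j\in J}U_j .$$
Under the null, $V$ is an independent fair sign. Theorem 3 therefore holds for tasks (D) and (S) on noisy parities, with (2) replaced by
$$\rho\le(2/\pi)^se^{-4\pi s\ell/q^2}.$$
With the parameters chosen for Theorem 1, the right side is at least $(2/\pi)^sd^{-\delta/4}\geq d^{-\delta}$ for large $d$. With those chosen for Theorem 2, it is $d^{-a\log(\pi/2)+o(1)}\geq d^{-a}$.

For the last assertion, multiply all labels by one uniformly random parity of $U$. This makes the secret uniform and preserves the null law. ∎

## Appendix F: Proof of Theorem 4

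Let $\mu_{jr}$ be the mean of $\widehat\mu_{jr}$ given $\omega$. For $j\notin J$ and $r\neq0$, we have $\mu_{jr}=0$. Since $|\varphi_r/g_j|\le2\sqrt2$, each centered summand of $\widehat\mu_{jr}$ is sub-Gaussian with variance proxy $8(1+L_\infty^2)$. With probability at least $1-\eta$, all the errors $|\widehat\mu_{jr}-\mu_{jr}|$ with $0<|r|\le R$ are therefore at most $\lambda$. It suffices to show that, with probability at least $1-\eta$ over $\omega$,
$$S_j:=\sum_{0<|r|\le R}\mu_{jr}^2>8R\lambda^2\qquad\text{for all }j\in J. \tag{3}$$

Expand $f=\sum_k\theta_k\prod_{i\in J}\varphi_{k_i}(x_i)$. Condition [C1] says that $\sum_kk_i^2\theta_k^2\le L$ and $\sum_{k:k_i\neq0}\theta_k^2\geq\kappa$ for every $i\in J$. Put $\beta_{i0}=1$ and $\beta_{ir}=\zeta\omega_{ir}/(10r^2)$ for $r\neq0$. For $j\in J$,
$$\mu_{jr}=\sum_{k:k_j=r}\theta_k\prod_{i\in J\setminus\{j\}}\beta_{ik_i}.$$
Distinct products in this sum are orthogonal, and $\mathbf E\beta_{ir}^2\geq(\zeta^2/300)(1+r^2)^{-2}$ for every $r$.

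The indices with $0<|k_j|\le R$ carry total weight $\sum\theta_k^2\geq\kappa-L/R^2\geq\kappa/2$. Under the normalized weights on these indices, each $k_i^2$ has mean at most $2\vartheta$. Jensen's inequality, applied to the exponential and then to the logarithm, gives
$$\mathbf ES_j\geq\frac\kappa2\Big(\frac{\zeta^2}{300(1+2\vartheta)^2}\Big)^{s-1}\geq\frac\kappa2\Big(\frac{\zeta^2}{2700\,\vartheta^2}\Big)^{s-1}. \tag{4}$$

Reveal the blocks $(\omega_{ir})_r$, for $i\in J\setminus\{j\}$, one at a time. Let $M_0=\mathbf ES_j,\ M_1,\ \dots,\ M_{|J|-1}=S_j$ be the successive conditional expectations of $S_j$. Given the past, $M_t$ is a nonnegative polynomial of degree at most two in the current block, with mean $M_{t-1}$.

The Carbery–Wright inequality ([7], Theorem 8) states that such a polynomial $P$ of a log-concave vector satisfies $\mathbf P(P<u\,\mathbf EP)\le C_2\sqrt u$ for all $u>0$, with $C_2$ absolute. It extends to our countable blocks by conditioning on finitely many coordinates and passing to the limit. Integrating this bound gives
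$$\mathbf E\big[(M_t/M_{t-1})^{-1/4}\mid\text{past}\big]\le1+C_2,$$
and so $\mathbf E(S_j/M_0)^{-1/4}\le(1+C_2)^s$.

By Markov's inequality and a union bound over $J$, with probability at least $1-\eta$,
$$S_j\geq\eta^4s^{-4}(1+C_2)^{-4s}\,\mathbf ES_j\qquad\text{for all }j\in J .$$
Since $R\le3\sqrt\vartheta$, this inequality and (4) imply (3) when the constant $C$ of the theorem is large enough. ∎
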